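\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Are}{\mathcal{A}^{\mathrm{re}}}
\newcommand{\Ep}{{\mathrm{E}}}
\renewcommand{\Pr}{{\mathrm{P}}}
\newcommand{\nm}[1]{\|#1\|_{\infty}}

\begin{document}

\title[A Short Proof of the CLT in High Dimensions]{A Short Proof of the Central Limit Theorem for Hyperrectangles in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the high dimensional central limit theorem for hyperrectangles of Chernozhukov, Chetverikov and Kato, under its original hypotheses and with explicit constants. The proof is one pass of Lindeberg's replacement method, applied to a monotone test function whose third derivative is dominated by its gradient. A small deterministic translation cancels the main error of each replacement. As a result, the intermediate sums are never analyzed, and anti-concentration is needed only for the Gaussian sum.
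\end{abstract}

\maketitle

\section{Introduction}

Consider independent centered random vectors $X_i=(X_{i1},\dots,X_{ip})'$, $i=1,\dots,n$, with finite third moments, whose dimension $p\geq 3$ is not restricted in terms of $n$. Take independent Gaussian vectors $Y_i\sim N(0,\Ep[X_iX_i'])$, and set
\[
S_n^X:=\frac{1}{\sqrt n}\sum_{i=1}^nX_i,\qquad S_n^Y:=\frac{1}{\sqrt n}\sum_{i=1}^nY_i.
\]
We study the distance
\[
\rho_n(\Are):=\sup_{A\in\Are}|\Pr(S_n^X\in A)-\Pr(S_n^Y\in A)|,
\]
where $\Are$ consists of the hyperrectangles
\begin{equation}\label{eq: rectangle}
A=\{z\in\R^p: l_j\leq z_j\leq u_j,\ j=1,\dots,p\},\qquad -\infty\leq l_j\leq u_j\leq\infty.
\end{equation}

Chernozhukov, Chetverikov and Kato \cite[Theorem 2.1]{CCK17} bounded this distance by a term of order $(n^{-1}\log^7p)^{1/6}$ plus a truncated third moment. Their theorem allows arbitrary correlations and non-identical distributions, and it underlies their results on sparsely convex sets and the empirical bootstrap. Sharper bounds have since been found. Under stronger moment conditions, Koike \cite{K21} replaced $\log^7p$ by $\log^5p$, and the dependence on $n$ was improved, up to logarithms, to $n^{-1/4}$ in \cite{CCKK22}, to $n^{-1/3}$ in \cite{GZ26}, and to $n^{-1/2}$ in \cite{CCKK26,LM26}. He and Cheng \cite{HC26} recently obtained the optimal bound for bounded summands, together with an extension to unbounded ones.

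The contribution of this paper is a simpler proof of the theorem of \cite{CCK17}; we claim no new rate. The obstacle to a short proof is that a uniform estimate of the Taylor remainders of a smoothed indicator yields only $n^{-1/8}$. To reach $n^{-1/6}$, the original argument uses the fact that these remainders vanish away from the boundary of $A$. It must then show that the non-Gaussian interpolating sums seldom fall near that boundary, which is a problem of the same kind as the one being solved.

We remove this step. Our test function $f$ decreases in every coordinate, and its third derivative in a direction $h$ satisfies
\[
|\partial_h^3f(x)|\leq 13\sum_j|\partial_jf(x)|\,|h_j|^3.
\]
To first order, the right-hand side is the amount by which $f$ grows when each $x_j$ is lowered by $13|h_j|^3$. So the error of one step of Lindeberg's method \cite{L22} can be offset by a deterministic translation, proportional in each coordinate to the third moments of that coordinate. After $n$ steps we have the Gaussian sum and a slightly displaced hyperrectangle, and Gaussian anti-concentration bounds the effect of the displacement.

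Section \ref{sec: main} states the theorem and compares the proof with earlier ones. Section \ref{sec: key} states the replacement lemma. The proofs are in the Appendix, including those of the two known auxiliary inequalities that we use, so that no step depends on the cited literature.

\subsection{Notation}
We write $\nm{x}:=\max_j|x_j|$. Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to each coordinate. The symbol $\partial_h^kf(x)$ stands for the $k$-th derivative of $t\mapsto f(x+th)$ at $t=0$, and $\partial_jf$ for the $j$-th partial derivative. For real random variables $U$ and $V$, put $d_K(U,V):=\sup_{t\in\R}|\Pr(U\leq t)-\Pr(V\leq t)|$.

\section{High Dimensional CLT for Hyperrectangles}\label{sec: main}

The bound involves the same moments as in \cite{CCK17}. For $\phi>0$, put
\begin{align*}
L_n&:=\max_{1\leq j\leq p}\frac1n\sum_{i=1}^n\Ep[|X_{ij}|^3],\\
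M_{n,X}(\phi)&:=\frac1n\sum_{i=1}^n\Ep\left[\nm{X_i}^3\,1\left\{\nm{X_i}>\frac{\sqrt n}{4\phi\log p}\right\}\right],
\end{align*}
and $M_n(\phi):=M_{n,X}(\phi)+M_{n,Y}(\phi)$, where $M_{n,Y}(\phi)$ is the same expression formed from the $Y_i$'s. We also use
\[
\sigma_j^2:=\frac1n\sum_{i=1}^n\Ep[X_{ij}^2],\qquad g_n:=\Ep\left[\max_{1\leq j\leq p}|S_{nj}^Y|/\sigma_j\right].
\]

\begin{theorem}[High Dimensional CLT with Explicit Constants]\label{thm: main}
Assume that $\min_j\sigma_j^2\geq b>0$. Then for every $\phi>0$,
\begin{equation}\label{eq: general bound}
\rho_n(\Are)\leq\frac{g_n}{\sqrt b}\left(\frac{32}{\phi}+\frac{15\phi^2L_n\log^2p}{\sqrt n}\right)+\frac{4\phi^3M_n(\phi)\log^2p}{\sqrt n}.
\end{equation}
Consequently, for any $K_2>0$ and any constant $\overline L_n\geq L_n$,
\begin{equation}\label{eq: main bound}
\rho_n(\Are)\leq K_1\left[\left(\frac{\overline L_n^2\log^7p}{n}\right)^{1/6}+\frac{M_n(\phi_n)}{\overline L_n}\right],
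\end{equation}
where
\[
\phi_n:=K_2\left(\frac{\overline L_n^2\log^4p}{n}\right)^{-1/6},\qquad
K_1:=\max\left\{\frac{64K_2^{-1}+30K_2^2}{\sqrt b},\,4K_2^3\right\}.
\]
\end{theorem}

\begin{remark}[Features of Theorem \ref{thm: main}]
Inequality (\ref{eq: main bound}) is Theorem 2.1 of \cite{CCK17}, which asserts it for some $K_1$ and $K_2$ depending only on $b$. Here $K_2$ is arbitrary; for instance, $K_2=1$ gives $K_1=\max\{94/\sqrt b,4\}$. The right-hand side of (\ref{eq: general bound}) has the form of that in \cite[Lemma 5.1]{CCK17}, with two differences. The term containing the unknown approximation error is absent, and $\sqrt{\log p}$ is replaced by $g_n\leq2\sqrt{\log p}$.
\end{remark}

\begin{remark}[Relation to earlier proofs]
(i) The proof in \cite{CCK17} uses a two-parameter Slepian--Stein interpolation, derivative majorants from \cite{CCK13}, association inequalities, and a recursive bound for the error along the whole interpolation, in the manner of Bolthausen \cite{B84}. Kuchibhotla, Mukherjee and Banerjee \cite{KMB21} use Lindeberg's method for cubes. They retain a recursion over the intermediate sums, and their third moment parameter has the form $\sum_i\max_j$ instead of $\max_j\sum_i$. Deng and Zhang \cite{DZ20} obtain the latter order of operations by averaging over all orders of replacement. This device is combined with third moment matching and Stein kernels in \cite{K21,CCKK22}, under fourth moment conditions. In the present proof the order of replacement is fixed, and $\max_j\sum_i$ appears because translations add coordinate by coordinate.

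(ii) In \cite{CCKK26,HC26}, the recursion gives way to a direct anti-concentration inequality for non-Gaussian sums, used along a continuous interpolation. Corollary 1.3 of \cite{HC26} implies (\ref{eq: main bound}), up to the value of $K_1$, but it rests on the much longer proof of the optimal rate and on a further truncation argument. That paper is also the closest to this one in spirit: it proves two one-sided comparisons in which a correction of fixed sign absorbs part of the Taylor error. Its correction is an implicit entropy perturbation that depends on the value of the sum, whereas ours is a constant vector.

(iii) The proof below needs no interpolation path, random ordering, recursion over intermediate sums, non-Gaussian anti-concentration, or recentering of truncated summands. The only place where an unknown error is absorbed is the classical Lemma \ref{lem: smoothing}, which concerns two real random variables.
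\end{remark}

\section{Key Lemma}\label{sec: key}

No Gaussian assumption is made in this section. Fix an integer $m\geq1$ and a number $\alpha\in(0,1]$, and define
\begin{equation}\label{eq: f}
f(x):=\Big(1+\sum_{j=1}^me^{x_j}\Big)^{-\alpha},\qquad x\in\R^m.
\end{equation}
For a random vector $\xi$ in $\R^m$, define $s(\xi)\in\R^m$ and $\tau(\xi)\geq0$ by
\[
s_j(\xi):=\Ep\big[|\xi_j|^3\,1\{\nm{\xi}\leq1/8\}\big],\qquad
\tau(\xi):=\Ep\big[\nm{\xi}^3\,1\{\nm{\xi}>1/8\}\big].
\]

\begin{lemma}[Key Lemma]\label{lem: key}
Let $\xi$ and $\eta$ be random vectors in $\R^m$ with finite third moments, equal means, and equal covariance matrices. Put $s:=s(\xi)+s(\eta)$ and $\tau:=\tau(\xi)+\tau(\eta)$. Then for every $x\in\R^m$,
\[
\Ep[f(x+\xi)]\leq\Ep[f(x+\eta-10s)]+13\alpha\tau.
\]
\end{lemma}

Since $s$ does not depend on $x$, the inequality can be iterated.

\begin{corollary}[Comparison of Sums]\label{cor: key}
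Let $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$ be two sequences of independent random vectors in $\R^m$ such that each pair $\xi_i,\eta_i$ satisfies the hypotheses of Lemma \ref{lem: key}. Put
\[
\Lambda:=\max_{1\leq j\leq m}\sum_{i=1}^n\Ep[|\xi_{ij}|^3+|\eta_{ij}|^3],\qquad
T:=\sum_{i=1}^n\{\tau(\xi_i)+\tau(\eta_i)\}.
\]
Then for every $x\in\R^m$,
\[
\Ep\Big[f\Big(x+\sum_{i=1}^n\xi_i\Big)\Big]\leq\Ep\Big[f\Big(x+\sum_{i=1}^n\eta_i-10\Lambda\Big)\Big]+13\alpha T.
\]
\end{corollary}

\begin{remark}[Origin of the ingredients]
Lindeberg's method was applied to exponentially smoothed maxima by Chatterjee \cite{C05}, and the stability of the exponential weights under small translations was exploited in \cite{CCK13}. For $\alpha=1$, the function (\ref{eq: f}) is the logistic smoothing used in \cite{CCKK26,HC26}. We will take $\alpha=1/\log p$, since $\alpha=1$ would lose a factor $\log p$ in the last term of (\ref{eq: general bound}). Offsetting a Taylor error coordinate by coordinate has a second order analog in prediction with expert advice \cite{CMS07,HK10}. We have not found Lemma \ref{lem: key} in the literature.
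\end{remark}

\appendix

\section{Anti-concentration and smoothing inequalities}

Both lemmas in this section are known. With a multiple of $\sqrt{\log(2m)}$ in place of $g$, the first is Nazarov's inequality \cite{N03}; see \cite{KOS08,CCK17N}. For the form below, see \cite{CCKK26} and \cite[Corollary 1]{CK26}. The proof adapts the conditioning argument that \cite{CCK15} used for Gaussian maxima.

\begin{lemma}[Gaussian anti-concentration]\label{lem: anti}
Let $G$ be a centered Gaussian vector in $\R^m$ whose coordinates have standard deviations $\nu_j\geq\nu>0$, and put $g:=\Ep[\max_j|G_j|/\nu_j]$. Then $g\leq\sqrt{2\log(2m)}$, and for all $y\in\R^m$ and $a>0$,
\[
\Pr(G\leq y+a)-\Pr(G\leq y)\leq ag/\nu.
\]
\end{lemma}

\begin{proof}
Dividing $G_j$ and $y_j$ by $\nu_j$ and using $a/\nu_j\leq a/\nu$, we reduce to the case $\nu_j=\nu=1$. Jensen's inequality gives $e^{\lambda g}\leq2me^{\lambda^2/2}$ for $\lambda>0$, and $\lambda=\sqrt{2\log(2m)}$ yields the first claim.

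Let $J(z)$ be the least index $k$ that maximizes $z_k-y_k$. Fix $j$ and put $c:=\Ep[G_jG]$, so that $G-G_jc$ is independent of $G_j$. Since $c_k\leq1=c_j$ for all $k$, the relation $J(z)=j$ implies $J(z+tc)=j$ for all $t\geq0$. Hence
\[
q_j(t):=\Pr\big(J(G-G_jc+tc)=j\big),
\]
which is a version of $\Pr(J(G)=j\mid G_j=t)$, is nondecreasing in $t$. The standard normal density $\gamma$ satisfies $\gamma(t)=\int_t^\infty v\gamma(v)\,dv$, and so
\[
q_j(t)\gamma(t)\leq\int_t^\infty|v|\,q_j(v)\gamma(v)\,dv\leq\Ep\big[|G_j|\,1\{J(G)=j\}\big].
\]
Splitting the event $\{0<\max_k(G_k-y_k)\leq a\}$ according to the value of $J(G)$, we find that its probability equals
\[
\sum_{j=1}^m\int_{y_j}^{y_j+a}q_j(t)\gamma(t)\,dt\leq a\,\Ep[|G_{J(G)}|]\leq ag.\qedhere
\]
\end{proof}

The second lemma is the smoothing inequality of Berry--Esseen theory; compare \cite[Section 11]{BR76}.

\begin{lemma}[Smoothing]\label{lem: smoothing}
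Let $U,V,\zeta$ be real random variables, with $\zeta$ independent of $(U,V)$. If the distribution function of $V$ is $\kappa$-Lipschitz and $\Pr(|\zeta|\leq r)\geq3/4$, then
\[
d_K(U,V)\leq2d_K(U-\zeta,V-\zeta)+4\kappa r.
\]
\end{lemma}

\begin{proof}
Put $H(t):=\Pr(U\leq t)-\Pr(V\leq t)$, $\rho:=\sup_t|H(t)|$, and $\theta:=\Pr(|\zeta|\leq r)$. Note that $\delta:=d_K(U-\zeta,V-\zeta)=\sup_t|\Ep[H(t+\zeta)]|$. The function $H(t)+\kappa t$ is nondecreasing, so on the event $|\zeta|\leq r$,
\[
H(t+r+\zeta)\geq H(t)-2\kappa r,\qquad -H(t-r+\zeta)\geq-H(t)-2\kappa r.
\]
Outside this event, both left-hand sides are at least $-\rho$. Taking expectations gives $\delta\geq\theta|H(t)|-2\kappa r-(1-\theta)\rho$ for every $t$. Therefore $\delta\geq(2\theta-1)\rho-2\kappa r\geq\rho/2-2\kappa r$.
\end{proof}

\section{Proofs for Section \ref{sec: key}}

\subsection*{Proof of Lemma \ref{lem: key}}
We bound the derivatives of $f$, and then compare the cost of the replacement with the gain from the translation.

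\medskip

\textbf{Step 1} (Derivatives). Put $Q(x):=1+\sum_je^{x_j}$, $\pi_j(x):=e^{x_j}/Q(x)$, and
\[
w_j(x):=-\partial_jf(x)=\alpha f(x)\pi_j(x)=\alpha e^{x_j}Q(x)^{-1-\alpha}.
\]
Then $w_j>0$ and $\sum_jw_j\leq\alpha$. Replacing $x$ by $x+h$ multiplies each of $e^{x_j}$ and $Q(x)$ by a factor between $e^{-\nm{h}}$ and $e^{\nm{h}}$. Since $2+\alpha\leq3$ and $e^{3/5}<2$,
\begin{equation}\label{eq: stability}
\tfrac12w_j(x)\leq w_j(x+h)\leq2w_j(x)\qquad\text{if }\nm{h}\leq1/5.
\end{equation}
With $\mu_k:=\partial_h^kQ/Q=\sum_j\pi_jh_j^k$, the chain rule applied to $f=Q^{-\alpha}$ gives
\[
\partial_h^3f=-\alpha f\,\big\{\mu_3-3(\alpha+1)\mu_1\mu_2+(\alpha+1)(\alpha+2)\mu_1^3\big\}.
\]
As $\sum_j\pi_j\leq1$, H\"older's inequality shows that $|\mu_k|\leq(\sum_j\pi_j|h_j|^3)^{k/3}$ for $k=1,2,3$. The absolute values of the three coefficients in braces sum to at most $13$, so for all $x,h\in\R^m$,
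\begin{equation}\label{eq: third}
|\partial_h^3f(x)|\leq13\sum_jw_j(x)|h_j|^3.
\end{equation}

\textbf{Step 2} (Cost of the replacement). Fix $x$ and put $W:=\sum_jw_j(x)s_j$. Let $R(h)$ be the remainder in the second order Taylor expansion of $f(x+h)$ about $x$, so that $R(h)=\partial_h^3f(x+th)/6$ for some $t\in(0,1)$. Combine (\ref{eq: third}) with (\ref{eq: stability}) if $\nm{h}\leq1/8$, and with $\sum_jw_j\leq\alpha$ otherwise. This gives
\[
|R(h)|\leq5\sum_jw_j(x)|h_j|^3\,1\{\nm{h}\leq1/8\}+3\alpha\nm{h}^3\,1\{\nm{h}>1/8\}.
\]
Because the first two moments of $\xi$ and $\eta$ agree,
\begin{equation}\label{eq: cost}
\Ep[f(x+\xi)]-\Ep[f(x+\eta)]=\Ep[R(\xi)]-\Ep[R(\eta)]\leq5W+3\alpha\tau.
\end{equation}

\textbf{Step 3} (Gain from the translation). We have $0\leq s_j\leq2\cdot8^{-3}=1/256$ and $1/8+10/256<1/5$. Hence, by (\ref{eq: stability}) and the positivity of $w_j$,
\begin{align*}
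f(x+\eta-10s)-f(x+\eta)&=10\int_0^1\sum_js_jw_j(x+\eta-10ts)\,dt\\
&\geq5W\,1\{\nm{\eta}\leq1/8\}.
\end{align*}
Since $W\leq\alpha/256$ and $\Pr(\nm{\eta}>1/8)\leq512\tau$, it follows that
\begin{equation}\label{eq: gain}
\Ep[f(x+\eta-10s)]-\Ep[f(x+\eta)]\geq5W-10\alpha\tau.
\end{equation}
Subtracting (\ref{eq: gain}) from (\ref{eq: cost}) cancels $W$ and proves the lemma. \qed

\subsection*{Proof of Corollary \ref{cor: key}}
We may take the two sequences independent of each other. Put $s^{(i)}:=s(\xi_i)+s(\eta_i)$ and
\[
Z_k:=x+\sum_{i\leq k}(\eta_i-10s^{(i)})+\sum_{i>k}\xi_i,\qquad k=0,\dots,n.
\]
Lemma \ref{lem: key}, applied conditionally on the vectors with index $i\neq k$, gives
\[
\Ep[f(Z_{k-1})]\leq\Ep[f(Z_k)]+13\alpha\{\tau(\xi_k)+\tau(\eta_k)\},\qquad k=1,\dots,n.
\]
Summing over $k$ yields $\Ep[f(Z_0)]\leq\Ep[f(Z_n)]+13\alpha T$. The claim follows because $Z_n\geq x+\sum_i\eta_i-10\Lambda$ and $f$ decreases in each coordinate. \qed

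\section{Proof for Section \ref{sec: main}}

\subsection*{Proof of Theorem \ref{thm: main}}
Fix $\phi>0$ and a hyperrectangle $A$ as in (\ref{eq: rectangle}). Since $A\cap[-N,N]^p$ increases to $A$ as $N\to\infty$, it is enough to treat finite endpoints. Set $m:=2p$, $\alpha:=1/\log p\in(0,1)$, $\beta:=(\phi\log p)/2$, and
\[
\xi_i:=\frac{\beta}{\sqrt n}\begin{pmatrix}X_i\\-X_i\end{pmatrix},\qquad
\eta_i:=\frac{\beta}{\sqrt n}\begin{pmatrix}Y_i\\-Y_i\end{pmatrix},\qquad
x:=\beta\begin{pmatrix}-u\\ l\end{pmatrix}.
\]
Let $U$ and $V$ be the largest coordinates of $x+\sum_i\xi_i$ and $x+\sum_i\eta_i$, respectively. Then $\{S_n^X\in A\}=\{U\leq0\}$ and $\{S_n^Y\in A\}=\{V\leq0\}$, so it suffices to bound $d_K(U,V)$.

By Lemma \ref{lem: anti}, the distribution function of $V$ is Lipschitz with constant $\kappa:=g_n/(\beta\sqrt b)$. Also, $\Ep[|Y_{ij}|^3]=\sqrt{8/\pi}\,(\Ep[X_{ij}^2])^{3/2}\leq2\Ep[|X_{ij}|^3]$ and $8\beta=4\phi\log p$, so the quantities in Corollary \ref{cor: key} satisfy
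\begin{equation}\label{eq: moments}
\Lambda\leq3\beta^3L_n/\sqrt n,\qquad T=\beta^3M_n(\phi)/\sqrt n.
\end{equation}

Let $\zeta$ be independent of $(U,V)$ with $\Pr(\zeta\geq t)=\psi(t):=(1+e^t)^{-\alpha}$ for $t\in\R$. The definition of $f$ gives
\[
\psi\big(\max_jz_j+\log m\big)\leq f(z)\leq\psi\big(\max_jz_j\big),\qquad z\in\R^m.
\]
Put $D:=\log m+10\Lambda$. By Corollary \ref{cor: key}, for every $t\in\R$,
\begin{align*}
\Pr(U-\zeta\leq t)=\Ep[\psi(U-t)]
&\leq\Ep\big[f\big(x+{\textstyle\sum_i}\xi_i-t-\log m\big)\big]\\
&\leq\Ep\big[f\big(x+{\textstyle\sum_i}\eta_i-t-D\big)\big]+13\alpha T\\
&\leq\Pr(V-\zeta\leq t+D)+13\alpha T.
\end{align*}
The hypotheses of the corollary are symmetric in the two sequences, so the same inequality holds with $U$ and $V$ exchanged. The distribution function of $V-\zeta$ is again $\kappa$-Lipschitz, and therefore
\[
d_K(U-\zeta,V-\zeta)\leq\kappa D+13\alpha T.
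\]

For $r:=3\log p$, we have
\[
\Pr(|\zeta|>r)=\psi(r)+1-\psi(-r)\leq e^{-\alpha r}+e^{-r}\leq2e^{-3}<1/4.
\]
Lemma \ref{lem: smoothing} and the inequality $\log m\leq2\log p$ now give
\[
d_K(U,V)\leq\kappa(16\log p+20\Lambda)+26\alpha T.
\]
Inserting (\ref{eq: moments}) and the values of $\kappa$, $\alpha$, and $\beta$ proves (\ref{eq: general bound}).

Finally, put $\epsilon:=(\overline L_n^2\log^4p/n)^{1/6}$, so that $\phi_n=K_2/\epsilon$ and $\epsilon^3=\overline L_n\log^2p/\sqrt n$. Taking $\phi=\phi_n$ in (\ref{eq: general bound}), we obtain
\[
\rho_n(\Are)\leq\frac{32K_2^{-1}+15K_2^2}{\sqrt b}\,g_n\epsilon+4K_2^3\,\frac{M_n(\phi_n)}{\overline L_n}.
\]
By Lemma \ref{lem: anti}, $g_n\leq\sqrt{2\log(2p)}\leq2\sqrt{\log p}$, and (\ref{eq: main bound}) follows. \qed

\end{document}
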